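\documentclass[a4paper]{scrartcl}

\usepackage{amssymb, amsthm, mathtools, cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\sph}{\mathbb{S}}
\newcommand{\ee}{\mathbb{E}\,}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bad}{\mathcal{B}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\raggedright A Short Proof of Non-Ergodic Delocalization in the Rosenzweig-Porter Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We give a short proof of the theorem of von Soosten and Warzel that the bulk eigenfunctions of $H = V + \sqrt{T}\,\Phi$ spread over roughly $NT$ sites. Here $V$ is a regular diagonal matrix, $\Phi$ belongs to the $N \times N$ Gaussian Orthogonal Ensemble, and $N^{-1} \ll T \ll 1$. The proof does not use the resolvent of $H$. The determinant in the exact density of an eigenpair is a quadratic form in the eigenfunction, and this reduces the theorem to an estimate for a one-dimensional integral. The small powers of $N$ lost in the original bounds are replaced by logarithms.
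\bigskip

\section{Introduction}
The subject of this paper is the shape of the eigenfunctions in the Rosenzweig-Porter model~\cite{RP}, in which a diagonal potential is perturbed by a weak mean-field coupling. Between its localized and ergodic phases, the model has a regime where each eigenfunction occupies many sites but only a vanishing fraction of the volume. Our purpose is to establish this behavior by an elementary argument.

The Hamiltonian acts on $\rr^N$, with site basis $\delta_1, \dots, \delta_N$, and is given by
\begin{equation}\label{eq:hdef}
H = V + \sqrt{T}\,\Phi.
\end{equation}
The potential $V = \operatorname{diag}(V_1, \dots, V_N)$ is real and deterministic. The matrix $\Phi$ is real symmetric, and its entries $\Phi_{xy}$ with $x \le y$ are independent centered Gaussians of variance $(1+\delta_{xy})/N$. The spectrum of $H$ is almost surely simple, and $\psi_\lambda$ denotes a real normalized eigenfunction for $\lambda \in \sigma(H)$.

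The intermediate phase was predicted by Kravtsov, Khaymovich, Cuevas, and Amini~\cite{KKCA}, analyzed further by Facoetti, Vivo, and Biroli~\cite{FVB}, and proved to exist by von Soosten and Warzel~\cite{vSW}. Benigni~\cite{Benigni} showed that the eigenfunction entries are asymptotically Gaussian with a Lorentzian variance profile. Cipolloni, Erd\H{o}s, and Henheik~\cite{CEH} recently obtained profile bounds for general deformations of Wigner matrices. These rigorous results all rest on control of the resolvent of $H$ almost down to the scale of the eigenvalue spacing. Such control is obtained either from a self-consistent equation and a bootstrap, as in~\cite{LS, LY}, or from martingale estimates along a characteristic flow, as in~\cite{vSW, CEH}.

We adopt the setting of~\cite{vSW}. Fix a bounded interval $W \subset \rr$ and exponents $0 < \alpha < \delta < 1$, and put
\[T = N^{-1+\delta}, \qquad \eta = N^{-1+\alpha}, \qquad D = W + i[\eta, 1].\]
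The hypothesis on the potential concerns the function
\[S_0(z) = \frac{1}{N}\sum_x \frac{1}{V_x - z}.\]

\begin{assumption}\label{thm:assump}
There are constants $\epsilon, K_m, K_l \in (0,\infty)$, independent of $N$, such that every $z$ with $\im z \geq \eta$ satisfies
\begin{enumerate}
\item $|S_0(z)| \le K_m \log N$, and
\item $\im S_0(z) \geq K_l$ if $\dist(z, D) \le \epsilon$.
\end{enumerate}
\end{assumption}

In~\cite{vSW}, the exponent $\alpha$ is taken small in terms of the parameters $\kappa, \delta, \theta$ of the following theorem. Any $\alpha < \delta$ will do here. The two numbered statements form the main theorem of~\cite{vSW}.

\begin{theorem}\label{thm:main}
Suppose that Assumption~\ref{thm:assump} holds. Let $\kappa > \delta > \theta$ and $0 < \gamma < \kappa - \delta$, and define
\[X_\lambda = \{x : |\lambda - V_x| \le N^{-1+\kappa}\}.\]
For every $p > 0$ and all sufficiently large $N$, the following hold.
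\begin{enumerate}
\item The eigenfunctions concentrate on $X_\lambda$:
\[\pp\Bigg(\sup_{\lambda \in \sigma(H) \cap W} \sum_{x \notin X_\lambda} |\psi_\lambda(x)|^2 > N^{-\gamma}\Bigg) \le N^{-p}.\]
\item No site carries much weight:
\[\pp\Bigg(\sup_{\lambda \in \sigma(H) \cap W} \|\psi_\lambda\|_\infty > N^{-\theta/2}\Bigg) \le N^{-p}.\]
\end{enumerate}
More precisely, there is $C = C(p, K_m, K_l)$ such that, with probability at least $1 - N^{-p}$, every $\lambda \in \sigma(H) \cap W$ satisfies
\begin{equation}\label{eq:sharp}
\sum_x |V_x - \lambda|\,|\psi_\lambda(x)|^2 \le CT(\log N)^3, \qquad \|\psi_\lambda\|_\infty^2 \le \frac{C(\log N)^2}{NT}.
\end{equation}
\end{theorem}

The set $X_\lambda$ has at most $2K_m N^\kappa \log N$ elements by~\eqref{eq:count} below. Taking $\kappa$ and $\theta$ close to $\delta$ therefore identifies $NT = N^\delta$ as the number of occupied sites.

The proof has two steps. First, a change of variables shows that the eigenpair density is a mixture of the measures
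\begin{equation}\label{eq:mudef}
\mu_{s,A}(d\psi) = |\langle \psi, A\psi\rangle| \exp\left(-\frac{N}{2T}\|(V-s)\psi\|^2\right) d\psi
\end{equation}
on the unit sphere $\sph \subset \rr^N$. Here $d\psi$ is the surface measure, $s$ is a shifted energy, and $A$ is the adjugate matrix of $H - \lambda$. Second, we prove a tail bound for $\psi(x)$ under $\mu_{s,A}$ that holds for \emph{every} matrix $A$. To do so, we rotate the mass at $x$ into the sites where $V$ is closest to $s$. The volume element of the sphere strongly favors this rotation, and the factor $\langle \psi, A\psi \rangle$, being a trigonometric polynomial of degree two in the angle, cannot offset the gain. All the spectral information about $H$ sits in $A$, so we never need to know where the eigenvalues of $H$ lie or how dense they are. In particular, the proof needs no local law, stochastic calculus, bootstrap, or grid of spectral parameters. It does depend on $\Phi$ being Gaussian.

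The first step is not new. Exact eigenpair densities appear in the work of Sommers and Iida~\cite{SI} and Edelman, Kostlan, and Shub~\cite{EKS}, and were developed for deformed non-Hermitian ensembles by Maltsev and Osman~\cite{MO} and Fyodorov~\cite{Fyodorov}. Two recent papers are closest to ours. Osman~\cite{Osman} uses such densities to obtain precise eigenvector tails for Gaussian-divisible Wigner matrices with $T \gg N^{-1/3}$. Fyodorov, Shcherbina, and Shcherbina~\cite{FSS} use them to derive fixed-energy limit laws for the unitary Rosenzweig-Porter model with independent $V_x$. They also linearize the quartic term in the exponent by a Gaussian integral, which is the role of our variable $s$. Both papers analyze the expected determinant through a supersymmetric integral representation, and they obtain finer asymptotics than we do. Our contribution is the second step, which makes any such analysis unnecessary for Theorem~\ref{thm:main}. It relies on an elementary inequality of Remez type~\cite{Remez}, proved below.

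Section~\ref{sec:density} derives the eigenpair density. Section~\ref{sec:bounds} proves the tail bound and Theorem~\ref{thm:main}. Section~\ref{sec:random}, which is not needed for the theorem, improves~\eqref{eq:sharp} for random potentials.

\section{Eigenpair Density}\label{sec:density}
Let $g$ be a centered Gaussian variable of variance $T/(2N)$, independent of $H$. To each eigenvalue $\lambda$ we attach the shifted energy
\begin{equation}\label{eq:sdef}
s_\lambda = \frac{\lambda + \langle \psi_\lambda, V\psi_\lambda\rangle}{2} + g.
\end{equation}
In this section, $\bad \subset \rr \times \sph$ is a Borel set that is invariant under $\psi \mapsto -\psi$, and $\bad_s = \{\psi : (s,\psi) \in \bad\}$.

\begin{theorem}\label{thm:density}
There is a constant $Z \in (0,\infty)$, depending only on $N$ and $T$, such that
\begin{equation}\label{eq:density}
\ee \#\{\lambda \in \sigma(H) : (s_\lambda, \psi_\lambda) \in \bad\} = Z \iint_{\rr^2} e^{-\frac{N}{2T}(s-\lambda)^2}\, \ee \mu_{s, \adj(H - \lambda)}(\bad_s)\, ds\, d\lambda.
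\end{equation}
\end{theorem}
\begin{proof}
For $\psi \in \sph \setminus \{\delta_1\}$, let $O = O(\psi)$ be the reflection that exchanges $\delta_1$ and $\psi$. We parametrize
\[H = O \begin{pmatrix} \lambda & 0 \\ 0 & M \end{pmatrix} O^*\]
by $\lambda$, $\psi$, and a symmetric matrix $M$ of size $N-1$. Almost every $H$ arises exactly twice for each of its eigenvalues, with $\psi = \pm\psi_\lambda$. Since $O^* dO$ is antisymmetric, differentiation gives
\[O^* dO = \begin{pmatrix} 0 & -\xi^* \\ \xi & \Omega \end{pmatrix}, \qquad O^* (dH)\, O = \begin{pmatrix} d\lambda & \xi^*(\lambda - M) \\ (\lambda - M)\xi & dM + [\Omega, M] \end{pmatrix}.\]
The vector $\xi$ consists of the coordinates of $d\psi$ in an orthonormal basis of $\psi^\perp$, and $\Omega$ is linear in $\xi$. The Jacobian is therefore block triangular, and Lebesgue measure transforms as
\[dH = |\det(M - \lambda)|\, d\lambda\, d\psi\, dM.\]

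Write $v = \langle \psi, V\psi\rangle$ and change variables from $g$ to $s = (\lambda + v)/2 + g$. The joint density of $H$ and $g$ is proportional to $\exp(-\frac{N}{4T}Q)$ with $Q = \tr(H-V)^2 + 4g^2$. If $V_\psi$ denotes the lower right block of $O^*VO$, then
\begin{align*}
Q &= (\lambda - v)^2 + 2\|(V-v)\psi\|^2 + \tr(M - V_\psi)^2 + (2s - \lambda - v)^2\\
&= 2(s-\lambda)^2 + 2\|(V-s)\psi\|^2 + \tr(M - V_\psi)^2.
\end{align*}
The second line uses the parallelogram law and $\|(V-s)\psi\|^2 = \|(V-v)\psi\|^2 + (s-v)^2$.

It remains to integrate over $M$. By the orthogonal invariance of $\Phi$, the lower right block $H_\psi$ of $O^*HO$, for fixed $\psi$ and $H$ distributed as in~\eqref{eq:hdef}, has density proportional to $\exp(-\frac{N}{4T}\tr(M - V_\psi)^2)$. The normalization does not depend on $\psi$. Hence the integral over $M$ contributes a constant multiple of
\[\ee |\det(H_\psi - \lambda)| = \ee |\langle \psi, \adj(H - \lambda)\psi\rangle|,\]
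where we recognized the determinant as the $(1,1)$ cofactor of $O^*(H-\lambda)O$. Tonelli's theorem now gives~\eqref{eq:density}.
\end{proof}

We use this formula only through the following consequence, in which neither $Z$ nor the distribution of the adjugate appears.

\begin{corollary}\label{thm:transfer}
Suppose that $\mu_{s,A}(\bad_s) \le q\, \mu_{s,A}(\sph)$ for all $s \in \rr$ and all real $N \times N$ matrices $A$. Then
\[\pp\big((s_\lambda, \psi_\lambda) \in \bad \mbox{ for some } \lambda \in \sigma(H)\big) \le Nq.\]
\end{corollary}
\begin{proof}
The right side of~\eqref{eq:density} is at most $q$ times its value for the set $\rr \times \sph$. That value is the total number $N$ of eigenvalues.
\end{proof}

\section{Eigenfunction Bounds}\label{sec:bounds}
For fixed $s \in \rr$ we abbreviate
\[a_y = \frac{N}{T}(V_y - s)^2,\]
so that the exponential in~\eqref{eq:mudef} equals $\exp(-\frac12 \sum_y a_y \psi(y)^2)$. The next theorem is the core of the proof.

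\begin{theorem}\label{thm:tail}
Let $k \geq 8$ be an integer, and suppose that $a_y \le k/2$ for at least $k$ sites $y$. Then, for every real matrix $A$, every site $x$, and every $t \geq 8$,
\[\mu_{s,A}\big(\{\psi : (k + a_x)\,\psi(x)^2 > t\}\big) \le C e^{-t/16}\, \mu_{s,A}(\sph),\]
where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
Choose a set $I$ of $k-1$ sites, not containing $x$, on which $a_y \le k/2$. Almost every $\psi \in \sph$ has a unique representation
\[\psi = \phi + r\,(\sin u\; \delta_x + \cos u\; \omega), \qquad |u| < \pi/2,\]
where $\phi$ vanishes on $I \cup \{x\}$, $r = (1 - \|\phi\|^2)^{1/2}$, and $\omega$ is a unit vector supported in $I$. In these coordinates, $d\psi$ is the product of $(\cos u)^{k-2}\,du$ and a measure in $(\phi, \omega)$. It therefore suffices to prove the bound for fixed $\phi$ and $\omega$.

Put $P(u) = \langle \psi, A\psi\rangle$ and $\bar a = \sum_{y \in I} a_y \omega(y)^2 \le k/2$, and define $\ell \in (0,1]$ by $\ell^{-2} = (k + r^2 a_x)/8$. Up to a constant factor, the density of $u$ is
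\begin{equation}\label{eq:slice}
f(u) = |P(u)|\, (\cos u)^{k-2}\, e^{\frac12 r^2(\bar a - a_x)\sin^2 u} = |P(u)|\, h(u)\, e^{-\ell^{-2}\sin^2 u},
\end{equation}
where the second equality defines the even function $h$. This function is nonincreasing in $|u|$, because the derivative of $\log h$ with respect to $\sin^2 u$ is at most
\[-\frac{k-2}{2} + \frac{r^2(\bar a - a_x)}{2} + \frac{k + r^2 a_x}{8} \le 1 - \frac{k}{8} \le 0.\]

The only property of $P$ that we need is
\begin{equation}\label{eq:remez}
|P(u)| \le C\left(1 + \frac{|u|}{\ell}\right)^4 \frac{1}{\ell}\int_{-\ell}^{\ell} |P|, \qquad |u| < \pi/2.
\end{equation}
Indeed, $P$ is a trigonometric polynomial of degree at most two, so $P(u) = \cos^4(u/2)\,R(w)$ with $w = \tan(u/2)$ and a polynomial $R$ of degree at most four. The equivalence of norms on such polynomials and a rescaling give
\[|R(w)| \le C\left(1 + \frac{|w|}{\ell}\right)^4 \frac{1}{\ell} \int_{-\ell/2}^{\ell/2} |R|.\]
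This implies~\eqref{eq:remez}, since $\frac12 \le dw/du \le 1$ and $\frac14 \le \cos^4(u/2) \le 1$ for $|u| < \pi/2$.

Let $U$ be the set of angles for which $(k + a_x)\psi(x)^2 > t$. As $\psi(x) = r \sin u$ and $r \le 1$, every $u \in U$ satisfies $\ell^{-2}\sin^2 u > t/8 \geq 1$. In particular $|u| > \ell$. Using also $\sin^2 u \geq 2u^2/5$, we find that on $U$
\[h(u) \le h(\ell), \qquad e^{-\ell^{-2}\sin^2 u} \le e^{-t/16}\, e^{-u^2/(5\ell^2)}.\]
Inserting these bounds and~\eqref{eq:remez} into~\eqref{eq:slice} and integrating over $u$ yields
\[\int_U f \le C e^{-t/16}\, h(\ell) \int_{-\ell}^{\ell} |P| \le C e^{-t/16} \int_{-\ell}^{\ell} f.\]
The last step holds because $f \geq e^{-1} h(\ell)\,|P|$ on $[-\ell, \ell]$.
\end{proof}

The lower bound in Assumption~\ref{thm:assump} allows us to take $k$ of order at least $NT/\log N$. The result is a Lorentzian envelope for the eigenfunctions, of width
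\[\Gamma = \frac{K_l T}{4\sqrt{\log N}}.\]

\begin{corollary}\label{thm:profile}
Let $N$ be sufficiently large and $t \geq 8$. With probability at least $1 - CN^2e^{-t/16}$, every $\lambda \in \sigma(H)$ with $\dist(s_\lambda, W) \le \epsilon$ satisfies
\begin{equation}\label{eq:profile}
|\psi_\lambda(x)|^2 \le \frac{T}{N}\,\frac{t}{(V_x - s_\lambda)^2 + \Gamma^2} \qquad \mbox{for all } x.
\end{equation}
\end{corollary}
\begin{proof}
Fix $s$ with $\dist(s, W) \le \epsilon$, and let $k \geq 0$ be the largest integer such that $a_y \le k/2$ for at least $k$ sites. For $j > k$, the $j$-th smallest of the $a_y$ then exceeds $j/2$. The number $\beta = K_lT/(4\log N)$ lies in $[\eta, 1]$ for large $N$, because $\alpha < \delta < 1$. With $m = N\beta^2/T$, Assumption~\ref{thm:assump} gives
\[4\log N \le \frac{T}{\beta} \im S_0(s + i\beta) = \sum_y \frac{1}{a_y + m} \le \frac{k}{m} + \sum_{j=1}^N \frac{2}{j} \le \frac{k}{m} + 3\log N.\]
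Thus $k \geq m \log N = N\Gamma^2/T$, which exceeds $8$ for large $N$, and
\[k + a_x \geq \frac{N}{T}\left((V_x - s)^2 + \Gamma^2\right).\]
Let $\bad$ consist of the pairs $(s,\psi)$ with $\dist(s, W) \le \epsilon$ that violate~\eqref{eq:profile} at some site. By Theorem~\ref{thm:tail} and a union bound over $x$, Corollary~\ref{thm:transfer} applies with $q = CNe^{-t/16}$.
\end{proof}

To finish, we show that $s_\lambda$ is close to $\lambda$. We use the standard estimate $\pp(\|\Phi\| > 4) \le 2e^{-N}$, see~\cite[Theorem II.11]{DS}. We also use the upper bound in Assumption~\ref{thm:assump}, in the form
\begin{equation}\label{eq:count}
\#\{x : |V_x - s| \le L\} \le 2NL \im S_0(s + iL) \le 2K_m NL \log N, \qquad s \in \rr,\ L \geq \eta.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $t = 16(p+3)\log N$. Since $\pp(|g| > T) \le 2e^{-NT}$, the conclusion of Corollary~\ref{thm:profile} and the bounds $\|\Phi\| \le 4$ and $|g| \le T$ hold together with probability at least $1 - N^{-p}$ for large $N$. We work on this event. Fix $\lambda \in \sigma(H) \cap W$ and write $\psi = \psi_\lambda$, $s = s_\lambda$, and $v = \langle \psi, V\psi\rangle$.

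The eigenvalue equation gives $|\lambda - v| \le \sqrt{T}\,\|\Phi\|$, so $|s - \lambda| \le 2\sqrt{T} + T \le \epsilon$. Hence~\eqref{eq:profile} applies and shows that
\[\|\psi\|_\infty^2 \le \frac{Tt}{N\Gamma^2} \le \frac{C(\log N)^2}{NT}.\]
This is the second bound in~\eqref{eq:sharp}. Next, the normalization of $\psi$ and~\eqref{eq:profile} give
\[\Delta \vcentcolon= \sum_x |V_x - s|\,|\psi(x)|^2 \le T + \frac{Tt}{N} \sum_{x:\, |V_x - s| > T} \frac{1}{|V_x - s|}.\]
Sites with $|V_x - s| > 1$ contribute at most $N$ to the last sum. The other sites lie in at most $1 + \log_2 N$ shells $2^jT < |V_x - s| \le 2^{j+1}T$, each of which contributes at most $4K_mN\log N$ by~\eqref{eq:count}. Thus $\Delta \le CT(\log N)^3$. Finally,~\eqref{eq:sdef} can be rewritten as $s - \lambda = (v - s) + 2g$, and $|v - s| \le \Delta$. It follows that
\[\sum_x |V_x - \lambda|\,|\psi(x)|^2 \le \Delta + |s - \lambda| \le 2\Delta + 2T \le CT(\log N)^3,\]
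which completes the proof of~\eqref{eq:sharp}.

The two numbered statements follow from~\eqref{eq:sharp}, since for large $N$
\[\sum_{x \notin X_\lambda} |\psi(x)|^2 \le CN^{\delta - \kappa}(\log N)^3 \le N^{-\gamma}, \qquad \|\psi\|_\infty^2 \le CN^{-\delta}(\log N)^2 \le N^{-\theta}. \qedhere\]
\end{proof}

\section{Sharper Estimates for Random Potentials}\label{sec:random}
Assumption~\ref{thm:assump} entered only through the lower bound on $k$ in Corollary~\ref{thm:profile} and through~\eqref{eq:count}. Both are statements about counting sites, and for random potentials they can be checked directly. Suppose that the $V_x$ are independent of each other and of $\Phi$, with a common density $\rho \in L^\infty$ such that $\rho \geq \rho_0 > 0$ on $W + [-2\epsilon, 2\epsilon]$ for some $\epsilon \in (0,1)$.

\begin{corollary}
For every $p > 0$ there is $C < \infty$ such that, for large $N$ and with probability at least $1 - N^{-p}$, every $\lambda \in \sigma(H) \cap W$ satisfies
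\[\sum_x |V_x - \lambda|\,|\psi_\lambda(x)|^2 \le CT(\log N)^2, \qquad \|\psi_\lambda\|_\infty^2 \le \frac{C\log N}{NT}.\]
\end{corollary}
\begin{proof}
Partition $\rr$ into intervals of length $L_0 = \rho_0T/4$. By Chernoff's bound, the following holds outside an event of probability $CT^{-1}e^{-cNT}$, with $c > 0$ depending on $\rho$. Each interval contained in $W + [-2\epsilon, 2\epsilon]$ holds at least $\rho_0NL_0/2$ of the $V_x$, and each interval meeting $W + [-3,3]$ holds at most $2\|\rho\|_\infty NL_0$ of them.

Condition on such a potential and let $\dist(s, W) \le \epsilon$. The interval containing $s$ supplies at least $k = \lceil \rho_0^2NT/8 \rceil$ sites with $a_y \le NL_0^2/T \le k/2$. Hence Corollary~\ref{thm:profile} holds with $\Gamma^2 = \rho_0^2T^2/8$. Moreover, the left side of~\eqref{eq:count} is at most $CNL$ for $T \le L \le 2$. With these two inputs, the proof of Theorem~\ref{thm:main}, run with $p+1$ in place of $p$, gives the claim.
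\end{proof}

The order $\log N/(NT)$ agrees with the size of the largest eigenfunction weight found for the unitary model in~\cite{FSS}.

\end{document}
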